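\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sn}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof for the 2D Peskin problem]{A short proof of critical well-posedness for the 2D Peskin problem with general tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

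\begin{abstract}
Garc\'ia-Ju\'arez and Haziot proved that an elastic string in a planar Stokes flow, with a general tension law, exists for all time and converges exponentially to a circle if it starts near one in a critical norm that admits corners. We give a short, self-contained proof of their theorem. For a suitable unknown, the steady circles are the constants and the linear flow is a sum of two Poisson semigroups. The nonlinearity is controlled by the chain rule and one elementary singular integral estimate. No multilinear expansion, paraproduct or modulation argument is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In Peskin's computations of blood flow in the heart \cite{Peskin77}, an elastic tissue is represented by the force it exerts on the surrounding fluid. The simplest model of this kind, a closed elastic string in a planar Stokes flow, is called the \textit{Peskin problem}. The string obeys a nonlocal parabolic equation of order one, which is quasilinear for a general tension law. Curves with corners lie exactly at its critical regularity.

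Garc\'ia-Ju\'arez and Haziot \cite{GJH25} showed that a circle perturbed by small corners gives rise to a global solution which relaxes to a nearby circle. The purpose of this paper is to prove their theorem by elementary means. Apart from Fourier series and the contraction principle, we use only the Poisson kernel and Bernstein's inequalities.

\subsection{Presentation of the problem}
Let $\T=\R/2\pi\Z$, and let $\X(s,t)\in\C$ be the position at time $t$ of the material point $s\in\T$. Primes on functions of $s$ denote $\partial_s$. The string moves with a Stokes fluid of unit viscosity, on which it exerts the force $\partial_s\big(\mathcal{T}(|\X'|)\X'/|\X'|\big)$. We assume that the tension satisfies
\begin{equation}\label{tension}
\mathcal{T}\in C^2(0,\infty),\qquad A:=\tfrac14\mathcal{T}(1)>0,\qquad B:=\tfrac14\mathcal{T}'(1)>0.
\end{equation}
This includes all the smooth laws with $\mathcal{T},\mathcal{T}'>0$ considered in \cite{GJH25}. With $T(r):=\mathcal{T}(r)/r$, the problem takes the form \cite{CameronStrain24,GJH25}
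\begin{equation}\label{peskin}
\begin{gathered}
\partial_t\X=\mathcal{N},\qquad \X(\cdot,0)=\X_0,\\
\mathcal{N}(s):=\frac{1}{4\pi}\,\mathrm{p.v.}\!\int_\T\re\bigg[\frac{\X'(r)^2}{(\X(r)-\X(s))^2}\bigg](\X(r)-\X(s))\,T(|\X'(r)|)\,dr.
\end{gathered}
\end{equation}
By a \textit{solution} we mean a continuous map $\X:\T\times[0,\infty)\to\C$ which is a $C^{1,1/2}$ embedding of $\T$, locally uniformly in $t>0$, and satisfies \eqref{peskin}, the equation being understood in distributions for $t>0$. We always write
\begin{equation*}
\X(s,t)=a_0(t)+a_1(t)e^{is}+\Y(s,t),
\end{equation*}
where $a_0$ and $a_1$ are the Fourier coefficients of $\X$ of order $0$ and $1$.

\subsection{Statement of the main result}
Let $P_n$, $n\geq0$, be the Littlewood--Paley projections. Their multipliers are nonnegative and sum to one. They are supported in $2^{n-1}\leq|k|\leq2^{n+1}$ for $n\geq1$, and in $|k|\leq2$ for $n=0$. Writing $\|\cdot\|_p$ for the norm of $L^p(\T)$, the norms of \cite{GJH25} are
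\begin{align*}
\|f\|_S&:=\|f'\|_\infty+\sup_{n\geq0}2^{3n/2}\|P_nf\|_2,\\
\|\Y\|_{Z_1}&:=\sup_{t\geq0}(1+t)^{2/3}\|\Y'(t)\|_\infty+\sup_{t\geq0,\,n\geq0}(1+2^nt)^{2/3}2^{3n/2}\|P_n\Y(t)\|_2.
\end{align*}
We will work instead with the seminorms
\begin{equation*}
[f]_p:=\sup_{h\neq0}|h|^{-1/2}\|\delta_hf\|_p,\qquad \delta_hf:=f(\cdot+h)-f,\qquad p\in\{2,\infty\}.
\end{equation*}

\begin{theorem}\label{main}
Assume \eqref{tension} and let $0<\mu<\min\{A,B\}$. There are constants $\eps_0,\eps_1,C>0$, depending only on $\mathcal{T}$ and $\mu$ and with $C\eps_0\leq\eps_1$, such that the following holds for every Lipschitz $\X_0$ with $\|\X_0'-ie^{is}\|_\infty\leq\eps\leq\eps_0$.
\begin{enumerate}
\item[(i)] The problem \eqref{peskin} has a global solution. For $t>0$ the curve $\X(t)$ is $C^2$ and the equation holds pointwise. The limits $\widetilde a_j:=\lim_{t\to\infty}a_j(t)$ exist, $|\widetilde a_1-1|\leq C\eps$, and
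\begin{equation}\label{convergence}
\|\X(t)-\widetilde a_0-\widetilde a_1e^{is}\|_{W^{1,\infty}}+\|\Y'(t)\|_\infty+t^{1/2}[\Y'(t)]_\infty\leq C\eps e^{-\mu t}.
\end{equation}
\item[(ii)] It is the only solution for which $\sup_t\|\Y'(t)\|_\infty\leq\eps_1$ and $t^{1/2}[\Y'(t)]_\infty$ is bounded on bounded time intervals. Every solution with $\|\Y\|_{Z_1}\leq\eps_1$ has these two properties.
\item[(iii)] If $\|\X_0-e^{is}\|_S\leq\eps$, then $\|\Y\|_{Z_1}\leq C\eps$. In fact,
\begin{equation}\label{dyadic}
2^{3n/2}\|P_n\Y(t)\|_2\leq C\eps e^{-\mu t}(1+2^nt)^{-1}\qquad\text{for all }n\geq0,\ t\geq0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains the main theorem of \cite{GJH25}, which is Theorem~1.1 there. We do not discuss the companion result of that paper in the Wiener algebra.
\end{remark}

\begin{remark}
In the arXiv statement of \cite[Theorem~1.1]{GJH25} the bound is written $\|\Y\|_{Z_1}\leq\eps$. The estimates there hold up to a constant, and a constant depending on $\mathcal{T}$ is necessary. Indeed, for $\X_0=e^{is}+\sigma e^{2is}$ the construction below gives $\Y'=2i\sigma e^{-Bt}e^{2is}+O(\sigma^2)$, and $\sup_t(1+t)^{2/3}e^{-Bt}\to\infty$ as $B\to0$.
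\end{remark}

\subsection{Historical considerations}
For Hooke's law, local well-posedness and the stability of circles were proved in subcritical spaces by Lin and Tong \cite{LinTong19} and by Mori, Rodenberg and Spirn \cite{MRS19}. Critical results followed in the Wiener algebra, by Garc\'ia-Ju\'arez, Mori and Strain \cite{GJMS23}, and in $\dot B^1_{\infty,\infty}$, by Chen and Nguyen \cite{ChenNguyen23}. For a general tension, Rodenberg \cite{Rodenberg18} obtained local solutions in H\"older spaces. Cameron and Strain \cite{CameronStrain24} derived the form \eqref{peskin} of the equation and proved local well-posedness in $\dot B^{3/2}_{2,1}$.

The global theorem of \cite{GJH25} is proved by linearizing about a moving circle, expanding the remainder into multilinear singular integrals, and estimating their frequency interactions case by case. Chen, Hu and Nguyen \cite{CHN24,CHN26} later built a Schauder theory for nonlocal systems with variable coefficients, which gives local well-posedness of \eqref{peskin} at the Lipschitz level. In \cite[Section~4.3]{CHN26} they outline a global extension, using the projection onto the steady states and the linearization of \cite{GJH25}. For a Hookean membrane in three dimensions, Garc\'ia-Ju\'arez, Haziot, Kuo, Mori and Zhou \cite{GJHKMZ26} proved asymptotic stability for small Lipschitz data, by Littlewood--Paley analysis and a decoupling of the steady states. In view of these works we claim no priority for dropping the Besov condition in (i) and (ii). Our contribution is the proof.

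Several of its ingredients are borrowed. The tangent vector is the main unknown in \cite{CameronStrain24}, where it is also estimated by finite differences. Contraction arguments in time-weighted H\"older norms are used in \cite{ChenNguyen23,CHN24}, and Lemma~\ref{lem:duhamel} is a constant-coefficient estimate of the kind found there. The spectrum of the linearized operator was computed in \cite{GJH25}, and its splitting into shape and stretching modes appears for a related membrane model in \cite{KZKMY26}. Lemma~\ref{lem:kernel} adapts the classical proof of the Plemelj--Privalov theorem \cite{Muskhelishvili53}. In Section~\ref{sect:smoothing} we use Angenent's parameter trick \cite{Angenent90a,Angenent90b}, which Koch and Lamm \cite{KochLamm12} applied to flows with Lipschitz data. All of these are proved below in the form we need.

\subsection{Outline}
In Section~\ref{sect:linear} we write $\X'=ie^{is}(1+w)$ and solve the linearized equation for $w$ explicitly. In Section~\ref{sect:nonlinear} we bound the whole nonlinear remainder at once by $\|w\|_\infty[w]_p$. This bound vanishes when $w$ is constant, that is, on the steady circles. For this reason the fixed point argument of Section~\ref{sect:duhamel} requires only $[w]_p$ to decay, and the neutral modes need no separate treatment. Applying the contraction estimate to $w(s+\lambda t,t)$ then gains a full derivative, so we never have to estimate more than half a derivative of the nonlinearity. Section~\ref{sect:corners} translates the result into the norms $S$ and $Z_1$.

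\section{Study of the linear problem}\label{sect:linear}

\subsection{Preliminaries}
Throughout, $p\in\{2,\infty\}$, and implicit constants depend only on $\mathcal{T}$ and $\mu$. By periodicity, it is enough to take $0<h\leq\pi$ in the definition of $[f]_p$. We will use freely that
\begin{equation}\label{basic}
\|f-\widehat f(0)\|_p\lesssim[f]_p\lesssim\|f'\|_p,\qquad [e^{\pm is}f]_p\lesssim[f]_p+\|f\|_p.
\end{equation}
Define $w$ by $\X'=ie^{is}(1+w)$. Since the curve is closed, $\widehat w(-1)=0$. Moreover,
\begin{equation}\label{dictionary}
a_1=1+\widehat w(0),\qquad \Y'=ie^{is}\big(w-\widehat w(0)\big).
\end{equation}
We call $w$ \textit{admissible} if $\widehat w(-1)=0$, $\|w\|_\infty\leq1/4$ and $[w]_\infty<\infty$. For such $w$, the average
\begin{equation*}
Mw(s,r):=\frac{\int_s^rw(\rho)e^{i\rho}\,d\rho}{\int_s^re^{i\rho}\,d\rho},\qquad Mw(s,s):=w(s),
\end{equation*}
is a continuous function on $\T^2$, and
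\begin{equation}\label{chord}
\X(r)-\X(s)=(e^{ir}-e^{is})\big(1+Mw(s,r)\big).
\end{equation}
For $|\alpha|\leq\pi$ we have $|e^{i\alpha}-1|\geq2|\alpha|/\pi$. Hence, by Minkowski's inequality,
\begin{equation}\label{Mbounds}
|Mw|\leq\tfrac\pi2\|w\|_\infty,\qquad \|Mw(s,s+\alpha)-w(s)\|_{L^p_s}\leq\tfrac\pi2|\alpha|^{1/2}[w]_p.
\end{equation}
In particular $\X$ is an embedding, and the function
\begin{equation*}
Uw(s,r):=\big(w(r),Mw(s,r)\big)
\end{equation*}
takes values in the convex set $\Omega:=\{(u,m)\in\C^2:|u|,|m|\leq1/2\}$.

Next, let
\begin{equation*}
\ell(f):=\frac1\pi\,\mathrm{p.v.}\!\int_{-\pi}^\pi\frac{f(\alpha)}{1-e^{-i\alpha}}\,d\alpha.
\end{equation*}
The even part of $(1-e^{-i\alpha})^{-1}$ is $1/2$, so $\ell(1)=1$. Also $\ell(e^{ij\alpha})-\ell(e^{i(j-1)\alpha})=\frac1\pi\int_\T e^{ij\alpha}d\alpha$. Therefore
\begin{equation}\label{ell}
\ell(e^{ij\alpha})=\begin{cases}1,&j\geq0,\\-1,&j<0,\end{cases}\qquad\qquad
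\ell(e^{ij\alpha}\cos\alpha)=\begin{cases}0,&j=0,-1,\\ \sgn j,&\text{otherwise.}\end{cases}
\end{equation}
We insert \eqref{chord} in \eqref{peskin}, set $r=s+\alpha$, and use $(e^{i\alpha}-1)^2=-e^{i\alpha}|e^{i\alpha}-1|^2$. This gives $\mathcal{N}=e^{is}F(w)$, where
\begin{equation}\label{F}
F(w)(s)=-\frac14\,\ell\bigg(\re\Big[e^{i\alpha}\frac{(1+u)^2}{(1+m)^2}\Big](1+m)\,T(|1+u|)\bigg),\qquad (u,m)=Uw(s,s+\alpha).
\end{equation}
The argument of $\ell$ equals $\frac12\sum_\pm e^{\pm i\alpha}\Phi_\pm(u,m)$, with
\begin{equation*}
\Phi_+(u,m):=\frac{(1+u)^2}{1+m}\,T(|1+u|),\qquad \Phi_-(u,m):=\frac{(1+\bar u)^2(1+m)}{(1+\bar m)^2}\,T(|1+u|).
\end{equation*}
These functions are $C^2$ on $\Omega\subset\R^4$, and they agree when $u=m$, which is the case at $\alpha=0$. Since $\ell(\cos\alpha)=0$, we may subtract their common value at $\alpha=0$. We obtain
\begin{equation}\label{FK}
F(w)=\sum_\pm K_\pm\big(\Phi_\pm(Uw)\big),
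\end{equation}
where
\begin{equation*}
K_\pm g(s):=\int_{-\pi}^\pi\kappa_\pm(\alpha)\big[g(s,s+\alpha)-g(s,s)\big]\,d\alpha,\qquad \kappa_\pm(\alpha):=\frac{e^{\pm i\alpha}}{8\pi(e^{-i\alpha}-1)}.
\end{equation*}
By \eqref{Mbounds}, the integrals in \eqref{FK} converge absolutely. Let $\Psi_\pm(z):=\Phi_\pm(z)-\Phi_\pm(0)-D\Phi_\pm(0)z$, where $D$ is the real differential. As $K_\pm$ annihilates constants, $F=F_1+Q$ with
\begin{equation}\label{split}
F_1(w):=\sum_\pm K_\pm\big(D\Phi_\pm(0)Uw\big),\qquad Q(w):=\sum_\pm K_\pm\big(\Psi_\pm(Uw)\big).
\end{equation}
Both maps commute with translations in $s$.

\subsection{The linearized problem}
Let $\Lambda$ and $\partial_s^{-1}$ be the Fourier multipliers $|k|$ and $(ik)^{-1}\mathbf{1}_{k\neq0}$. Define the real-linear operators
\begin{equation*}
\Pi w:=(1+i\partial_s^{-1})\re w,\qquad \cL:=A\Lambda(1-\Pi)+B\Lambda\Pi.
\end{equation*}

\begin{lemma}\label{lem:linear}
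For admissible $w$ we have $(1-i\partial_s)F_1(w)=-\cL w$ in the sense of distributions.
\end{lemma}

\begin{proof}
The Fej\'er means of $w$ converge uniformly and do not increase $[w]_\infty$. By dominated convergence and real linearity, it suffices to consider $w=ce^{iks}$ with $c\in\C$ and $k\neq-1$. The differentials $D\Phi_\pm(0)$ agree on vectors with $u=m$, so $F_1$ is obtained by linearizing the argument of $\ell$ in \eqref{F}. Since $T(1)=4A$ and $T'(1)=4(B-A)$,
\begin{equation}\label{F1}
F_1(w)=-A\,\ell\Big(e^{i\alpha}(u-m)+e^{-i\alpha}\overline{(u-m)}+m\cos\alpha\Big)-(B-A)\,\ell\big((\re u)\cos\alpha\big).
\end{equation}
Here $u=w(s)e^{ik\alpha}$ and $m=w(s)\frac{e^{i(k+1)\alpha}-1}{(k+1)(e^{i\alpha}-1)}$. Thus $m$ is $w(s)$ times the mean of $e^{ij\alpha}$ over $0\leq j\leq k$ if $k\geq0$, and over $k+1\leq j\leq-1$ if $k\leq-2$. From \eqref{ell} we read off
\begin{equation*}
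\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
&\ell\big(e^{i\alpha}(u-m)\big)&\ell\big(e^{-i\alpha}\overline{(u-m)}\big)&\ell(m\cos\alpha)\\ \hline
k\geq0&0&0&\frac{k}{k+1}\,w\\
k\leq-2&\frac{2}{k+1}\,w&0&-\frac{k+2}{k+1}\,w
\end{array}
\end{equation*}
Each row sums to $\frac{|k|}{k+1}w$, and $1-i\partial_s$ has symbol $k+1$. So the first term of \eqref{F1} contributes $-A\Lambda w$.

By \eqref{ell}, $(1-i\partial_s)\,\ell((\re u)\cos\alpha)$ is obtained from $\re w$ by multiplying its $j$-th Fourier coefficient by $(j+1)\sgn j$, where $\sgn0=0$. This is the symbol of $\Lambda(1+i\partial_s^{-1})$. So the second term contributes $-(B-A)\Lambda\Pi w$.
\end{proof}

Applying $-ie^{-is}\partial_s$ to $\partial_t\X=e^{is}F(w)$, we arrive at the equation that we will solve:
\begin{equation}\label{weq}
\partial_tw=(1-i\partial_s)F(w)=-\cL w+(1-i\partial_s)Q(w).
\end{equation}
Since $\re\Pi w=\re w$, the operator $\Pi$ is a projection. It commutes with $\Lambda$ and with translations, and hence
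\begin{equation}\label{semigroup}
e^{-t\cL}=e^{-At\Lambda}(1-\Pi)+e^{-Bt\Lambda}\Pi.
\end{equation}
This flow preserves the condition $\widehat w(-1)=0$, because $\widehat{\Pi w}(-1)=0$ for every $w$.

\begin{lemma}\label{lem:semigroup}
For $t>0$ and $j=1,2$,
\begin{equation*}
\|e^{-t\cL}f\|_p\lesssim\|f\|_p,\qquad \|\partial_s^je^{-t\cL}f\|_p\lesssim e^{-\mu t}t^{-j}\min\big\{\|f\|_p,\,t^{1/2}[f]_p\big\}.
\end{equation*}
\end{lemma}

\begin{proof}
The operator $\partial_s^{-1}$ is convolution with a bounded function, so $\Pi$ is bounded for $\|\cdot\|_p$ and for $[\cdot]_p$. With $\phi(y):=\pi^{-1}(1+y^2)^{-1}$, the Poisson formula reads
\begin{equation*}
e^{-t\Lambda}f=\int_\R\phi(y)f(\cdot-ty)\,dy,\qquad \partial_s^je^{-t\Lambda}f=t^{-j}\int_\R\phi^{(j)}(y)\,\delta_{-ty}f\,dy.
\end{equation*}
By \eqref{semigroup}, this gives the first bound, and the second for $t\leq1$. For $t\geq1$, summing the Fourier series gives $\|\partial_s^je^{-t\cL}f\|_\infty\lesssim e^{-\min\{A,B\}t}\|f-\widehat f(0)\|_p$. We conclude by \eqref{basic}, since $\mu<\min\{A,B\}$.
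\end{proof}

\section{Analysis of the nonlinearity}\label{sect:nonlinear}

Let $g$ be a continuous function on $\T^2$, possibly vector valued, whose derivative $\partial_1g$ in the first variable exists and is continuous off the diagonal. We set
\begin{equation*}
\langle g\rangle_p:=\sup_{0<|\alpha|\leq\pi}\Big\{|\alpha|^{-1/2}\|g(s,s+\alpha)-g(s,s)\|_{L^p_s}+|\alpha|^{1/2}\|(\partial_1g)(s,s+\alpha)\|_{L^p_s}\Big\}.
\end{equation*}
Only a first difference and a first derivative appear, so the product and chain rules give
\begin{equation}\label{rules}
\langle g_1g_2\rangle_p\leq\sup|g_1|\,\langle g_2\rangle_p+\sup|g_2|\,\langle g_1\rangle_p,\qquad \langle H(g)\rangle_p\leq\sup|DH|\,\langle g\rangle_p,
\end{equation}
for any $H$ of class $C^1$ on a convex set containing the range of $g$. The first component of $Uw(s,r)$ does not depend on $s$, while the second satisfies
\begin{equation*}
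(\partial_1Mw)(s,s+\alpha)=i\,\frac{Mw(s,s+\alpha)-w(s)}{e^{i\alpha}-1}.
\end{equation*}
Therefore \eqref{Mbounds} yields
\begin{equation}\label{Ubounds}
\sup|Uw|\lesssim\|w\|_\infty,\qquad \langle Uw\rangle_p\lesssim[w]_p.
\end{equation}
Since $U$ is linear, these bounds need no smallness of $w$.

\begin{lemma}\label{lem:kernel}
If $\langle g\rangle_\infty<\infty$, then $\|K_\pm g\|_p+[K_\pm g]_p\lesssim\langle g\rangle_p$.
\end{lemma}

\begin{proof}
We drop the sign and assume $\langle g\rangle_p\leq1$. Let $G(s,\alpha):=g(s,s+\alpha)-g(s,s)$, so that $\|G(\cdot,\alpha)\|_p\leq|\alpha|^{1/2}$. The kernel is $2\pi$-periodic, and for $0<|\alpha|\leq\pi$,
\begin{equation*}
|\kappa(\alpha)|\lesssim|\alpha|^{-1},\qquad|\kappa'(\alpha)|\lesssim|\alpha|^{-2},\qquad|\kappa(\alpha)+\kappa(-\alpha)|\lesssim1.
\end{equation*}
In particular $\|Kg\|_p\lesssim1$. Now fix $0<h\leq\pi$ and split
\begin{equation*}
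\begin{split}
Kg(s)&=\int_{|\alpha|<h}\kappa(\alpha)G(s,\alpha)\,d\alpha-g(s,s)\int_{h<|\alpha|<\pi}\kappa(\alpha)\,d\alpha+\int_{s+h}^{s+2\pi-h}\kappa(r-s)g(s,r)\,dr\\
&=:J_1(s)+J_2(s)+J_3(s).
\end{split}
\end{equation*}
We claim that $\|\delta_hJ_j\|_p\lesssim h^{1/2}$ for each $j$. For the first term, $\|J_1\|_p\lesssim\int_0^h\alpha^{-1/2}d\alpha\lesssim h^{1/2}$.

In $J_2$ the integral of $\kappa$ is bounded uniformly in $h$, and
\begin{equation*}
g(s+h,s+h)-g(s,s)=G(s,h)+\int_0^h(\partial_1g)(s+\rho,s+h)\,d\rho
\end{equation*}
has $L^p$ norm at most $h^{1/2}+\int_0^h(h-\rho)^{-1/2}d\rho=3h^{1/2}$.

Finally, differentiating $J_3$ gives
\begin{equation*}
J_3'(s)=\kappa(-h)G(s,-h)-\kappa(h)G(s,h)+\int_{h<|\alpha|<\pi}\big[\kappa(\alpha)(\partial_1g)(s,s+\alpha)-\kappa'(\alpha)G(s,\alpha)\big]\,d\alpha.
\end{equation*}
Here we have replaced $g(s,s+\alpha)$ by $G(s,\alpha)$, which is allowed because $\kappa(-h)-\kappa(h)-\int_h^{2\pi-h}\kappa'=0$. Hence
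\begin{equation*}
\|\delta_hJ_3\|_p\leq h\|J_3'\|_p\lesssim h\Big(h^{-1/2}+\int_h^\pi\alpha^{-3/2}\,d\alpha\Big)\lesssim h^{1/2}.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:Q}
Let $v$ and $w$ be admissible. Then $\|F(w)\|_\infty\lesssim[w]_\infty$, and
\begin{equation*}
\|Q(w)-Q(v)\|_p+[Q(w)-Q(v)]_p\lesssim\big(\|w\|_\infty+\|v\|_\infty\big)[w-v]_p+\big([w]_p+[v]_p\big)\|w-v\|_\infty.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{rules} and \eqref{Ubounds} we have $\langle\Phi_\pm(Uw)\rangle_\infty\lesssim[w]_\infty$, so the first bound follows from Lemma~\ref{lem:kernel}. For the second, write
\begin{equation*}
\Psi_\pm(Uw)-\Psi_\pm(Uv)=H_\pm(Uw,Uv)\,U(w-v),\qquad H_\pm(z,\zeta):=\int_0^1D\Psi_\pm\big(\zeta+\rho(z-\zeta)\big)\,d\rho.
\end{equation*}
The matrix $H_\pm$ is $C^1$ on $\Omega\times\Omega$ and vanishes at the origin. Thus
\begin{equation*}
\sup|H_\pm(Uw,Uv)|\lesssim\|w\|_\infty+\|v\|_\infty,\qquad\langle H_\pm(Uw,Uv)\rangle_p\lesssim[w]_p+[v]_p.
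\end{equation*}
The product rule, \eqref{Ubounds} for $w-v$, and Lemma~\ref{lem:kernel} complete the proof.
\end{proof}

\section{Duhamel's formula and the fixed point argument}\label{sect:duhamel}

Fix $\theta\in\{0,1\}$. The value $\theta=1$ is needed only for part (iii) of the theorem, and terms multiplied by $\theta$ are omitted when $\theta=0$. For $f$ defined on $\T\times(0,\infty)$, let
\begin{equation*}
\sn{f}:=\sup_{t>0}e^{\mu t}\big(t^{1/2}[f(t)]_\infty+\theta[f(t)]_2\big),\qquad\|f\|_E:=\sup_{t>0}\|f(t)\|_\infty+\sn{f}.
\end{equation*}
Let $E$ be the Banach space of continuous functions $w$ on $\T\times(0,\infty)$ with $\widehat w(-1,t)=0$ and $\|w\|_E<\infty$. We write
\begin{equation*}
\cI f(t):=\int_0^te^{-(t-\tau)\cL}f(\tau)\,d\tau.
\end{equation*}

\begin{lemma}\label{lem:duhamel}
For bounded $w_0$ and continuous $f$,
\begin{equation*}
\|e^{-t\cL}w_0\|_E\lesssim\|w_0\|_\infty+\theta[w_0]_2,\qquad\|\cI\partial_sf\|_E\lesssim\sn{f},\qquad\|\cI f\|_E\lesssim\sn{f}+\int_0^\infty|\widehat f(0,t)|\,dt.
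\end{equation*}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:semigroup} throughout. First, $\|e^{-t\cL}w_0\|_\infty\lesssim\|w_0\|_\infty$. For $t\leq1$ we have $[e^{-t\cL}w_0]_2\lesssim[w_0]_2$ and
\begin{equation*}
\|\delta_he^{-t\cL}w_0\|_\infty\lesssim\min\{1,|h|/t\}\|w_0\|_\infty\leq(|h|/t)^{1/2}\|w_0\|_\infty.
\end{equation*}
For $t\geq1$, \eqref{basic} gives $[e^{-t\cL}w_0]_p\lesssim t^{-1}e^{-\mu t}\|w_0\|_\infty$. This proves the first bound.

For the second, assume $\sn{f}\leq1$. Then $[f(\tau)]_p\leq e^{-\mu\tau}\tau^{-\beta}$ for $(p,\beta)=(\infty,1/2)$, and also for $(p,\beta)=(2,0)$ if $\theta=1$. Hence $\|\cI\partial_sf(t)\|_\infty\lesssim\int_0^t(t-\tau)^{-1/2}\tau^{-1/2}d\tau=\pi$, and
\begin{equation*}
\|\delta_h\cI\partial_sf(t)\|_p\lesssim e^{-\mu t}\int_0^t\min\big\{(t-\tau)^{-1/2},|h|(t-\tau)^{-3/2}\big\}\tau^{-\beta}\,d\tau\lesssim e^{-\mu t}t^{-\beta}|h|^{1/2}.
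\end{equation*}
In the last step, for $\tau<t/2$ the minimum is at most $2|h|^{1/2}/t$. For $\tau>t/2$ we use $\tau^{-\beta}\lesssim t^{-\beta}$ and $\int_0^\infty\min\{\sigma^{-1/2},|h|\sigma^{-3/2}\}\,d\sigma=4|h|^{1/2}$.

The third bound follows from the second, because $f=\widehat f(0,t)+\partial_s(\partial_s^{-1}f)$, the semigroup fixes constants, and $\sn{\partial_s^{-1}f}\lesssim\sn{f}$.
\end{proof}

The operator $\cL$ couples only the modes $k$ and $-k$. By variation of constants on each such pair, a function $w\in E$ with $|w|\leq1/4$ solves \eqref{weq}, with $\widehat w(k,t)\to\widehat w_0(k)$ as $t\to0$ for every $k$, if and only if
\begin{equation}\label{mild}
w=e^{-t\cL}w_0+\cB(w),\qquad\cB(w):=\cI(1-i\partial_s)Q(w).
\end{equation}
For such $w$, the functions $F(w)$ and $Q(w)$ are continuous for $t>0$, by dominated convergence. We now combine Lemmas~\ref{lem:Q} and~\ref{lem:duhamel}, using $Q(0)=0$ and $\int_0^\infty t^{-1/2}e^{-\mu t}dt<\infty$. We obtain $C_0\geq1$ such that, for both values of $\theta$ and all $v,w\in E$ with $|v|,|w|\leq1/4$,
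\begin{gather}
\|e^{-t\cL}w_0\|_E\leq C_0\big(\|w_0\|_\infty+\theta[w_0]_2\big),\qquad\|\cB(w)\|_E\leq C_0\sup|w|\,\|w\|_E,\label{tame}\\
\|\cB(w)-\cB(v)\|_E\leq C_0\big(\|w\|_E+\|v\|_E\big)\|w-v\|_E.\label{lipschitz}
\end{gather}
Thus $\cB$ is $\frac12$-Lipschitz on the closed ball of $E$ of radius $R:=1/(4C_0)\leq1/4$. The same proofs give these bounds, with the same constants, when time is restricted to an interval $(0,t_1]$.

\subsection{Existence and convergence}\label{sect:existence}
Let $w_0:=-ie^{-is}\X_0'-1$, and suppose that
\begin{equation}\label{data}
\|w_0\|_\infty+\theta[w_0]_2\lesssim\eps.
\end{equation}
For $\theta=0$ this holds by hypothesis. If $\|w\|_E\leq R$, the right side of \eqref{mild} belongs to $E$. Indeed, its mode $-1$ vanishes, since this is so for $w_0$ and for $(1-i\partial_s)Q(w)$. It is continuous by the Arzel\`a--Ascoli theorem, because it is locally bounded in $C^{1/2}(\T)$ and its Fourier coefficients are continuous in time. For small $\eps_0$, the contraction principle therefore gives a solution of \eqref{mild} in the ball, with
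\begin{equation}\label{wbound}
\|w\|_E\leq2\|e^{-t\cL}w_0\|_E\lesssim\eps.
\end{equation}

By Lemma~\ref{lem:Q}, $\|F(w(t))\|_\infty\lesssim\eps t^{-1/2}e^{-\mu t}$. We may thus define the continuous map
\begin{equation*}
\X(t):=\X_0+\int_0^te^{is}F(w(\tau))\,d\tau.
\end{equation*}
By \eqref{weq}, the Fourier coefficients of $-ie^{-is}\X'-1$ and of $w$ have the same initial values and time derivatives. Hence $\X'=ie^{is}(1+w)$, and $\X$ solves \eqref{peskin} pointwise for $t>0$.

The bound on $F(w)$ also shows that $a_0$ and $a_1$ converge, with $|a_j(t)-\widetilde a_j|\lesssim\eps e^{-\mu t}$. By \eqref{basic}, \eqref{dictionary} and \eqref{wbound}, we have $|a_1-1|\lesssim\eps$ and
\begin{equation*}
\|\Y(t)\|_{W^{1,\infty}}\lesssim\min\big\{\|w(t)\|_\infty,[w(t)]_\infty\big\}\lesssim\eps e^{-\mu t},\qquad[\Y'(t)]_\infty\lesssim[w(t)]_\infty\lesssim\eps t^{-1/2}e^{-\mu t}.
\end{equation*}
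This proves \eqref{convergence}.

\subsection{Gain of one derivative}\label{sect:smoothing}
For $\lambda\in\R$, let $w^\lambda(s,t):=w(s+\lambda t,t)$. This function has the same norm and initial datum as $w$. By translation invariance, it solves \eqref{weq} with the additional term $\lambda\partial_sw^\lambda$ on the right. Consequently
\begin{equation*}
w^\lambda-w=\cB(w^\lambda)-\cB(w)+\lambda\,\cI\partial_sw^\lambda.
\end{equation*}
Since $\cB$ is $\frac12$-Lipschitz on the ball, Lemma~\ref{lem:duhamel} gives $\|w^\lambda-w\|_E\lesssim|\lambda|\eps$. Given $t>0$ and $h\in\R$, we choose $\lambda=h/t$ and evaluate at time $t$:
\begin{equation}\label{gain}
\|\delta_hw(t)\|_\infty+e^{\mu t}\big(t^{1/2}[\delta_hw(t)]_\infty+\theta[\delta_hw(t)]_2\big)\lesssim\eps\,\frac{|h|}{t}.
\end{equation}
In particular, the difference quotients of $w(t)$ are bounded in $C^{1/2}$, so $\X(t)\in C^{2,1/2}$. This completes the proof of Theorem~\ref{main}(i).

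\subsection{Uniqueness}
Take $\theta=0$ and $\eps_1:=1/(8C_0^2)$. Decrease $\eps_0$ so that $\|w(t)\|_\infty\leq\eps_1/2$ for all $t\geq0$. Let $\X^*$ be a different solution with the two properties in (ii), and mark its associated quantities with a star. Let $t_0\geq0$ be the largest time such that $\X^*=\X$ on $[0,t_0]$.

The function $a_1^*$ is continuous and $|a_1^*(t_0)-1|\leq\eps_1/2$. By \eqref{dictionary}, it follows that $|w^*|\leq2\eps_1\leq1/4$ on some interval $(t_0,t_0+t_1]$. We restrict to this interval and take $t_0$ as the origin of time. Then both $v=w$ and $v=w^*$ have finite norm and satisfy \eqref{mild} with datum $w(t_0)$. By \eqref{tame},
\begin{equation*}
\|v\|_E\leq C_0\eps_1+2C_0\eps_1\|v\|_E,\qquad\text{so that}\qquad\|v\|_E\leq2C_0\eps_1=R.
\end{equation*}
Now \eqref{lipschitz} gives $w^*=w$ on this interval. Hence $\partial_t\X^*=\partial_t\X$ there, which contradicts the choice of $t_0$. This proves the first assertion of (ii).

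\section{The spaces allowing for corners}\label{sect:corners}

It remains to pass to the norms $S$ and $Z_1$. Bernstein's inequalities state that a trigonometric polynomial $f$ of degree at most $N\geq1$ satisfies $\|f'\|_p\leq N\|f\|_p$ and $\|f\|_\infty\lesssim N^{1/2}\|f\|_2$. The first gives $\|\delta_hP_nf\|_p\lesssim\min\{1,2^n|h|\}\|P_nf\|_p$ for any $f$. Summing in $n$, we get
\begin{equation}\label{besov}
[f]_p\lesssim\sup_{n\geq0}2^{n/2}\|P_nf\|_p.
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{main}]
For any $\Y$ with finite $Z_1$ norm, we have $\|\Y'(t)\|_\infty\leq\|\Y\|_{Z_1}$. By \eqref{besov} and Bernstein's inequalities,
\begin{equation*}
t^{1/2}[\Y'(t)]_\infty\lesssim\sup_{n\geq0}(2^nt)^{1/2}2^{3n/2}\|P_n\Y(t)\|_2\leq\|\Y\|_{Z_1}.
\end{equation*}
This proves the second assertion of (ii).

Now let $\|\X_0-e^{is}\|_S\leq\eps$. By \eqref{besov} and \eqref{basic}, $[w_0]_2\lesssim\eps$, so \eqref{data} holds with $\theta=1$. The ball for $\theta=1$ is contained in the ball for $\theta=0$, so the two fixed points coincide. Thus \eqref{wbound} and \eqref{gain} hold with $\theta=1$.

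Fix $n\geq0$ and put $h=2^{-n}$. By \eqref{dictionary}, $\widehat\Y(k)=\widehat w(k-1)/k$ for $k\neq0,1$. For such $k$ we have $|k|/2\leq|k-1|\leq2|k|$. On the support of $P_n$ it follows that $1/4\leq|k-1|h\leq4$, and so $|e^{i(k-1)h}-1|\gtrsim1$. By Plancherel's theorem, for $t>0$,
\begin{equation*}
2^{3n/2}\|P_n\Y(t)\|_2\lesssim h^{-1/2}\|\delta_h\delta_hw(t)\|_2\leq[\delta_hw(t)]_2\lesssim\eps e^{-\mu t}\min\big\{1,(2^nt)^{-1}\big\},
\end{equation*}
where the last step uses \eqref{wbound} and \eqref{gain}. At $t=0$ we use $[w_0]_2\lesssim\eps$ instead. This proves \eqref{dyadic}. Together with \eqref{convergence}, it gives $\|\Y\|_{Z_1}\leq C\eps$. Finally, we decrease $\eps_0$ so that $C\eps_0\leq\eps_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Angenent90a}
S.~B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

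\bibitem{Angenent90b}
S.~B. Angenent, \emph{Parabolic equations for curves on surfaces. I. Curves with $p$-integrable curvature}, Ann. of Math. (2) \textbf{132} (1990), 451--483.

\bibitem{CameronStrain24}
S.~Cameron and R.~M. Strain, \emph{Critical local well-posedness for the fully nonlinear Peskin problem}, Comm. Pure Appl. Math. \textbf{77} (2024); arXiv:2112.00692.

\bibitem{CHN24}
K.~Chen, R.~Hu, and Q.-H. Nguyen, \emph{Well-posedness for local and nonlocal quasilinear evolution equations in fluids and geometry}, preprint arXiv:2407.05313 (2024).

\bibitem{CHN26}
K.~Chen, R.~Hu, and Q.-H. Nguyen, \emph{Schauder-type estimates and well-posedness for nonlocal quasilinear evolution equations in fluid dynamics}, preprint arXiv:2604.10682 (2026).

\bibitem{ChenNguyen23}
K.~Chen and Q.-H. Nguyen, \emph{The Peskin problem with $\dot B^1_{\infty,\infty}$ initial data}, SIAM J. Math. Anal. \textbf{55} (2023), 6262--6304.

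\bibitem{GJH25}
E.~Garc\'ia-Ju\'arez and S.~V. Haziot, \emph{Critical well-posedness for the 2D Peskin problem with general tension}, Adv. Math. \textbf{460} (2025), Paper No. 110047; arXiv:2311.10157.

\bibitem{GJHKMZ26}
E.~Garc\'ia-Ju\'arez, S.~V. Haziot, P.-C. Kuo, Y.~Mori, and H.~Zhou, \emph{On the global asymptotic stability for the 3D Peskin problem at critical regularity}, preprint arXiv:2607.11731 (2026).

\bibitem{GJMS23}
E.~Garc\'ia-Ju\'arez, Y.~Mori, and R.~M. Strain, \emph{The Peskin problem with viscosity contrast}, Anal. PDE \textbf{16} (2023), 785--838.

\bibitem{KZKMY26}
S.~Kawakami, H.~Zhou, P.-C. Kuo, Y.~Mori, and Y.-N. Young, \emph{Stability and equilibria of a compressible elastic membrane in Stokes flow}, preprint arXiv:2607.03357 (2026).

\bibitem{KochLamm12}
H.~Koch and T.~Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. \textbf{16} (2012), 209--236.

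\bibitem{LinTong19}
F.-H. Lin and J.~Tong, \emph{Solvability of the Stokes immersed boundary problem in two dimensions}, Comm. Pure Appl. Math. \textbf{72} (2019), 159--226.

\bibitem{MRS19}
Y.~Mori, A.~Rodenberg, and D.~Spirn, \emph{Well-posedness and global behavior of the Peskin problem of an immersed elastic filament in Stokes flow}, Comm. Pure Appl. Math. \textbf{72} (2019), 887--980.

\bibitem{Muskhelishvili53}
N.~I. Muskhelishvili, \emph{Singular integral equations}, Noordhoff, Groningen, 1953.

\bibitem{Peskin77}
C.~S. Peskin, \emph{Numerical analysis of blood flow in the heart}, J. Comput. Phys. \textbf{25} (1977), 220--252.

\bibitem{Rodenberg18}
A.~Rodenberg, \emph{2D Peskin problems of an immersed elastic filament in Stokes flow}, Ph.D. thesis, University of Minnesota, 2018.

\end{thebibliography}

\end{document}
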